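\documentclass[leqno,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}

\begin{document}

\title{Plancherel decomposition of non-spherical reductive homogeneous spaces of $GL_n$}
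\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=GL_n(F)$, where $F$ is a local field of characteristic zero. We decompose $L^2(G/H)$ for every connected reductive subgroup $H$ whose derived group is not that of a spherical subgroup. The result is an infinite multiple of the regular representation, or is parabolically induced from one. The only exception is $Sp_4\times SL_2\subset GL_6$, which leads to the Ginzburg--Rallis model. For quasi-split groups we give inequalities under which the generic tempered representations all occur, with infinite multiplicity.
\end{abstract}

Key words and phrases: Plancherel decomposition, tempered representation, homogeneous space, tensor product, regular nilpotent element

\section{Statement of main results}

Let $F$ be a local field of characteristic zero, $G$ a reductive group over $F$, and $H$ a reductive subgroup. We use the same letter for an algebraic group and for its group of $F$-points. The subject of this paper is the following question.

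\begin{problem}\label{q:main}
What is the irreducible decomposition of $L^2(G/H)$ when $G/H$ is not spherical?
\end{problem}

For spherical spaces there is a general Plancherel theory \cite{DKKS,SV}. Outside this class, the known results mostly bound the spectrum from above, or describe it for large parameters. Take $F=\mathbb R$. Benoist and Kobayashi \cite{BK1,BK3} determined when $L^2(G/H)$ is tempered. With Inoue \cite{BIK}, they did the same for tensor products of parabolically induced representations of $GL_n$, and pointed out that the decomposition itself is not understood. Maeda and Oshima \cite{MO} showed that the strict form of the temperedness inequality gives an embedding $L^2(G/H)\subset L^2(G)$, and Maeda \cite{Ma} classified the borderline cases for classical groups. Harris and Oshima \cite{HO} computed the asymptotic cone of the support. Criteria for finite multiplicities are in \cite{AG,KO}. Complete decompositions are known for some torus bundles over symmetric spaces \cite{OS}.

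We solve Problem \ref{q:main} for $G=GL(V)=GL_n$, $n\geq3$, apart from torus bundles over spherical spaces. Let $Z$ be the center of $G$, and let $H$ be a connected reductive $F$-subgroup, not necessarily split.

\begin{defin}
(1) $H$ is \emph{almost spherical} if its derived group $H_\der$ is conjugate over $\bar F$ to one of
\[
SL_{n-c}\times SL_c\ \ (0\leq c\leq n/2),\qquad SO_n,\qquad Sp_n\ (n\text{ even}),\qquad Sp_{n-1}\ (n\text{ odd}).
\]
(2) $H$ is \emph{exceptional} if $n=6$ and $H_\der$ is conjugate over $\bar F$ to $Sp_4\times SL_2\subset GL_4\times GL_2$.

(3) A \emph{large block} of $H$ is an $H$-stable decomposition $V=W\oplus W'$ over $\bar F$ with $\dim W\geq\dim W'$ and $SL(W)\subset H$.
\end{defin}

The groups in (1) are the derived groups of the connected reductive spherical subgroups \cite{Kr}. For an almost spherical $H$, the representation $L^2(G/H)$ is a direct integral of representations induced from characters of a spherical subgroup. We do not treat this case.

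Suppose $H$ is not almost spherical and has a large block. The block is then unique, hence defined over $F$. Put $c=\dim W'$ and write $W=W_0\oplus W_1$ with $\dim W_1=c$. Let $P$ be the stabilizer of $W_0$, and set
\[
M=GL(W_0)\times GL(W_1\oplus W')\simeq GL_{n-2c}\times GL_{2c},\qquad C=GL(W_0)\times\{\text{scalars}\}\subset M.
\]
We write $\infty\cdot\Pi$ for the sum of countably many copies of a unitary representation $\Pi$.

\begin{theorem}\label{thm:Pl}
Let $H$ be a connected reductive subgroup of $G=GL_n(F)$, $n\geq3$, which is not almost spherical.
\begin{itemize}
\item[(1)] If $H$ has no large block and is not exceptional, then
\[
L^2(G/H)\simeq\infty\cdot L^2\bigl(G/(H\cap Z)\bigr).
\]
\item[(2)] If $H$ has a large block, then
\[
L^2(G/H)\simeq\infty\cdot\Ind_P^G L^2\bigl(M/(H\cap C)\bigr).
\]
\item[(3)] If $H$ is exceptional, then, in a suitable basis,
\[
L^2(G/H)\simeq\infty\cdot\Ind_{(H\cap D)U}^G(\psi_U).
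\]
Here $D=\{\diag(b,b,b):b\in GL_2\}$, the group $U$ is the unipotent radical of the standard parabolic subgroup of type $(2,2,2)$, and $\psi_U(u)=\psi(\tr u_{12}+\tr u_{23})$ for a non-trivial character $\psi$ of $F$.
\end{itemize}
\end{theorem}

Harish-Chandra's Plancherel theorem makes (1) and (2) explicit. In (1), the spectrum consists of all tempered representations trivial on $H\cap Z$. In (2), it consists of the representations $\Ind_P^G((\chi\circ\det)\boxtimes\pi)$, where $\chi$ is a unitary character, $\pi$ is a tempered representation of $GL_{2c}$, and the inducing representation is trivial on $H\cap C$. In both cases the measure class is the Plancherel class, and all multiplicities are infinite. For $H=GSp_4\times GL_2$, the representation in (3) is the Ginzburg--Rallis model \cite{GR}, which obeys a dichotomy between $GL_6$ and its quaternionic inner form \cite{Wan}.

Parts (1) and (2) come from a statement about all induced representations. For a unitary character $\omega$ of $Z$, put $L^2(G,\omega)=\Ind_Z^G\omega$.

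\begin{theorem}\label{thm:abs}
Let $H\supset Z$ be a connected reductive subgroup of $G=GL_n(F)$, $n\geq 3$. Assume that $H$ is neither almost spherical nor exceptional, and has no large block with $\dim W>n/2$.
\begin{itemize}
\item[(1)] If $\sigma\neq0$ is a unitary representation of $H$ on which $Z$ acts by $\omega$, then $\Ind_H^G\sigma\simeq\infty\cdot L^2(G,\omega)$.
\item[(2)] Every irreducible tempered representation of $G/Z$ has an infinite-dimensional space of continuous $H$-invariant linear forms on its smooth vectors.
\end{itemize}
\end{theorem}

Let $P$ and $P^-$ be opposite parabolic subgroups, and $L=P\cap P^-$. Then $\Ind_P^G\sigma\otimes\Ind_{P^-}^G\tau\simeq\Ind_L^G(\sigma\otimes\tau)$, because $G/L$ is open and dense in $G/P\times G/P^-$. This gives:

\begin{corollary}
Suppose $L$ has at least three blocks, all of size at most $n/2$. Let $\sigma$ and $\tau$ be non-zero unitary representations of $P$ and $P^-$ on which $Z$ acts by $\omega_1$ and $\omega_2$. Then
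\[
\Ind_P^G\sigma\otimes\Ind_{P^-}^G\tau\simeq\infty\cdot L^2(G,\omega_1\omega_2).
\]
\end{corollary}

When $L$ has at least three blocks and one of them has size greater than $n/2$, Theorem \ref{thm:Pl} (2) decomposes $\Ind_P^G\mathbf 1\otimes\Ind_{P^-}^G\mathbf 1$.

We turn to other groups. Let $\mathfrak a$ be the real span of the cocharacters of a maximal split torus of $H$. For an $H$-module $E$ and $Y\in\mathfrak a$, put $\rho_E(Y)=\frac12\sum_\gamma|\gamma(Y)|$, where $\gamma$ runs over the weights of $E$ with multiplicity. For $x\in\h\otimes\bar F$, put
\[
\Delta(x)=\dim[\g,x]-2\dim[\h,x].
\]

\begin{theorem}\label{thm:qs}
Let $G$ be a non-abelian connected quasi-split reductive group whose center $Z$ is a split torus, for example an adjoint group. Let $H\supset Z$ be a connected reductive subgroup. Assume:
\begin{itemize}
\item[(S1)] $\Delta(x)\geq4$ for every semisimple $x\in\h\otimes\bar F$ which is not central in $\g$;
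\item[(S2)] $\Delta(x)>0$ for every non-zero nilpotent $x\in\h\otimes\bar F$;
\item[(S3)] $2\rho_\h(Y)<\rho_\g(Y)$ for every $Y\in\mathfrak a$ which is not central in $\g$.
\end{itemize}
Let $\sigma\neq0$ be a unitary representation of $H$ on which $Z$ acts by $\omega$. Then $\Ind_H^G\sigma$ embeds in $\infty\cdot L^2(G,\omega)$, and its multiplicity is infinite at Plancherel-almost every generic tempered representation with central character $\omega$. Moreover, every generic irreducible tempered representation of $G/Z$ has an infinite-dimensional space of continuous $H$-invariant linear forms.
\end{theorem}

Examples are given in Remark \ref{rem:ex}. The theorem does not determine the non-generic part of the spectrum.

The proof has three parts. First, a single regular nilpotent element of $\h^\perp$ near which $H$ acts properly forces infinite multiplicities. Here we use two known ideas: the description of the spectrum by integrals of matrix coefficients over $H$ \cite[Sect.\ 6]{SV}, and vectors microlocalized at stable nilpotent elements, which Nelson and Venkatesh \cite{NV} developed for Gan--Gross--Prasad pairs. Second, (S1) and (S2) produce such an element, rational over $F$, inside a generic Borel subalgebra. Generic Borel subalgebras play a similar role in Knop's work on the moment map \cite{Kn}. Third, we verify (S1)--(S3) for subgroups of $GL_n$ by reducing them to quadratic inequalities, in the spirit of \cite[Sect.\ 4]{BIK}.

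Section \ref{sec:pre} collects background material. Section \ref{sec:main} proves the theorems from an analytic proposition and a combinatorial lemma, which are established in Sections \ref{sec:an} and \ref{sec:comb}. The exceptional case is treated in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Hilbert spaces are separable and induction is unitary. In Sections \ref{subsec:temp}--\ref{subsec:qs} and \ref{sec:an}, the group $G$ and its center $Z$ are as in Theorem \ref{thm:qs}, and $H\supset Z$ is connected reductive. Since $Z$ is a split torus, $H/Z$ is the group of $F$-points of the algebraic quotient, and the regular nilpotent elements of $\g$ form one $G$-orbit. We identify $\g$ with $\g^*$ by an invariant form. We write $\h_0=\h\cap[\g,\g]$ for the Lie algebra of $H/Z$.

\subsection{Abelian normal subgroups}

We use the following case of Mackey theory.

\begin{fact}\label{fact:Mackey}
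Let an algebraic group $S$ act linearly on a vector group $N$, and let $\Sigma$ be a unitary representation of $S$. The Fourier transform on $N$ identifies $\Ind_S^{S\ltimes N}\Sigma$ with the direct integral of the representations $\Ind_{S_\phi N}^{S\ltimes N}(\Sigma|_{S_\phi}\otimes\phi)$. The integral is over the $S$-orbits of characters $\phi$ of $N$, with the measure class induced by Haar measure, and $S_\phi$ is the stabilizer of $\phi$.
\end{fact}

\subsection{Tempered representations}\label{subsec:temp}

Let $\Xi$ be the Harish-Chandra function of $G$.

\begin{fact}\label{fact:temp}
Let $\pi$ be an irreducible tempered representation of $G$.
\begin{itemize}
\item[(1)] (\cite{CHH}) For smooth vectors $v,v'$ one has $|\langle\pi(g)v,v'\rangle|\leq C\,\Xi(g)\|\mathcal Dv\|\|\mathcal Dv'\|$, with $C$ independent of $\pi$. For archimedean $F$, the operator $\mathcal D$ is a fixed power of $1+$ the positive Laplacian of a maximal compact subgroup. For non-archimedean $F$, $\mathcal D=1$ and $C$ depends on a compact open subgroup fixing $v$ and $v'$.
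\item[(2)] Suppose $\pi$ is generic. For archimedean $F$, the wave front set of $\pi$ in the sense of \cite{Ho} contains the regular nilpotent orbit \cite{Mat}. For non-archimedean $F$, this orbit has a non-zero coefficient in the local character expansion of $\pi$ \cite{MW,Va}.
\item[(3)] (\cite{Ja}) If $G=GL_n$, then $\pi$ is generic.
\end{itemize}
\end{fact}

In the Cartan decomposition of $H$, the function $\Xi$ is bounded by $e^{-\rho_\g(Y)/2}$ times a polynomial, and the density of Haar measure is $O(e^{\rho_\h(Y)})$. Hence (S3) implies that $\Xi$ is integrable on $H/Z$.

\subsection{Multiplicities and integrals over $H$}

Assume (S3). Let $\sigma$ be a unitary representation of $H$ on which $Z$ acts by $\omega$. Fix a smooth unit vector $w$ of $\sigma$ and put $\kappa(h)=\overline{\langle\sigma(h)w,w\rangle}$. For an irreducible tempered $\pi$ with central character $\omega$, the integral
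\[
B_\pi(v,v')=\int_{H/Z}\langle\pi(h)v,v'\rangle\,\kappa(h)\,dh
\]
defines a continuous Hermitian form on the smooth vectors of $\pi$. Let $\mu$ be the Plancherel measure of $L^2(G,\omega)$. The next lemma adapts the argument of \cite[Thm.\ 6.2.1]{SV}.

\begin{lemma}\label{lem:mult}
$\Ind_H^G\sigma$ embeds in $\infty\cdot L^2(G,\omega)$. For $\mu$-almost every $\pi$, its multiplicity at $\pi$ is at least the rank of $B_\pi$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(G)$, put $x(g)=\int_Hf(gh)\sigma(h)w\,dh$. These vectors span a dense subspace of $\Pi=\Ind_H^G\sigma$ as $f$ and $w$ vary. Unfolding and Plancherel inversion give
\[
\langle\Pi(g)x,x\rangle=\int\tr(\pi(g)T_\pi)\,d\mu(\pi),\qquad
T_\pi=\int_{H/Z}\pi(f)\pi(h)^{-1}\pi(f)^*\,\overline{\kappa(h)}\,dh.
\]
The interchange of integrals is legitimate. Indeed, by Fact \ref{fact:temp} (1), the trace norm of the last integrand is at most $C\,\Xi(h)\|\pi(f)\mathcal D\|_{HS}^2$, which is integrable in $(h,\pi)$.

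Thus $x$ defines a normal functional on the von Neumann algebra of $L^2(G,\omega)$, which is the direct integral of the algebras of all bounded operators on the $\pi$. This functional is positive on the group algebra, hence positive. So $T_\pi\geq0$ almost everywhere, and $x$ has the same matrix coefficient as the vector $(T_\pi^{1/2})$ of $\int\pi\otimes\bar\pi\,d\mu$. The subrepresentation generated by $x$ is therefore $\int\pi^{\oplus\operatorname{rank}T_\pi}d\mu$. This proves the first assertion.

Finally, $\langle T_\pi u,u'\rangle=B_\pi(\pi(f)^*u,\pi(f)^*u')$. Letting $f$ run through a sequence approximating the identity gives the second assertion.
\end{proof}

\section{Proof of Theorems \ref{thm:Pl}, \ref{thm:abs} and \ref{thm:qs}}\label{sec:main}

\subsection{Two key statements}

\begin{defin}
An element $e\in\g$ is \emph{$H$-proper} if it satisfies the following conditions.
\begin{itemize}
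\item[(a)] It has a neighborhood $\Omega$ such that $\{h\in H:h\Omega\cap\Omega\neq\emptyset\}$ is relatively compact modulo $Z$.
\item[(b)] Its stabilizer in $H$ is $Z$.
\item[(c)] Some $H$-invariant polynomial on $\g$ takes different values at $e$ and at $0$.
\end{itemize}
\end{defin}

\begin{proposition}\label{prop:an}
Assume (S3), and assume that $\h^\perp$ contains an $H$-proper regular nilpotent element. Then $B_\pi$ has infinite rank for every generic irreducible tempered $\pi$ with central character $\omega$.
\end{proposition}

By Lemma \ref{lem:mult}, the hypotheses of Proposition \ref{prop:an} imply all the conclusions of Theorem \ref{thm:qs}. For the last of these, take $\sigma=\mathbf 1$ and note that the linear forms $B_\pi(\cdot,v')$ are $H$-invariant.

\begin{lemma}\label{lem:comb}
Let $H\supset Z$ be a connected reductive subgroup of $GL_n$, $n\geq3$. If $H$ is neither almost spherical nor exceptional, and has no large block, then (S1), (S2) and (S3) hold.
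\end{lemma}

\subsection{Proof of Theorem \ref{thm:qs}}\label{subsec:qs}

Let $\mathcal B$ be the variety of Borel subalgebras of $\g$. Dimension counts are made over $\bar F$.

\begin{lemma}\label{lem:stable}
Suppose $\h\otimes\bar F$ contains no non-central ideal of $\g\otimes\bar F$. There is a dense open subset of $\mathcal B$ such that every $F$-rational regular nilpotent element of a member of this subset is $H$-proper.
\end{lemma}

\begin{proof}
Let $\lambda$ be a cocharacter of $H$ which is not central in $G$. It defines parabolic subgroups $P_G(\lambda)$ and $P_H(\lambda)$; let $u_G$ and $u_H$ be the dimensions of their unipotent radicals. The kernel of $\h$ on $\g/\h$ is an ideal of $\g$, so $\lambda$ acts non-trivially on the self-dual module $\g/\h$. Hence $u_H<u_G$.

The Borel subalgebras contained in an $H$-conjugate of $\operatorname{Lie}P_G(\lambda)$ form a set of dimension at most $u_H+\dim\mathcal B-u_G<\dim\mathcal B$. Only finitely many such sets occur. Take $\mathfrak b$ outside their closures, and let $e\in\mathfrak b$ be regular nilpotent.

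If $\lim_{s\to0}\Ad(\lambda(s))e$ existed, then $e$ would lie in a Borel subalgebra of $\operatorname{Lie}P_G(\lambda)$. This is impossible, since $\mathfrak b$ is the only Borel subalgebra containing $e$. By the Hilbert--Mumford criterion, the orbit of $e$ under $H/Z$ is closed and its stabilizer is finite. The stabilizer of $e$ in $G/Z$ is unipotent, which gives (b). Invariants separate closed orbits, which gives (c). The action on the open set of stable points is proper \cite[Cor.\ 2.5]{GIT}, which gives (a).
\end{proof}

Now assume (S1) and (S2). For a simple root $\alpha$, let $\mathcal P_\alpha$ be the variety of parabolic subalgebras of semisimple rank one and type $\alpha$. It has dimension $\dim\mathcal B-1$. We claim that
\begin{equation}\label{eq:free}
\h\cap\mathfrak p=\z\quad\text{for generic }\mathfrak p\in\mathcal P_\alpha.
\end{equation}
If $\h\cap\mathfrak p\neq\z$, this algebraic Lie algebra contains a non-central element $x$ which is semisimple or nilpotent. For a given $x$, the Borel subalgebras containing $x$ form a variety of dimension $\dim\mathcal B-\frac12\dim[\g,x]$. This variety maps onto $\{\mathfrak p\in\mathcal P_\alpha:x\in\mathfrak p\}$. So the set of those $\mathfrak p$ which meet the orbit $Hx$ has dimension at most
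\[
\dim[\h,x]+\dim\mathcal B-\tfrac12\dim[\g,x]=\dim\mathcal B-\tfrac12\Delta(x).
\]
For nilpotent $x$ the bound improves by $1$, because $Hx$ is stable under scaling. In both cases the dimension is smaller than $\dim\mathcal P_\alpha$, by (S1) and (S2).

Only finitely many such sets occur. Indeed, $\h$ has finitely many nilpotent orbits. For semisimple $x$, the condition $x\in\mathfrak p$ depends only on the centralizer of $x$ in $\g$, and the elements of a Cartan subalgebra of $\h$ have finitely many centralizers. This proves (\ref{eq:free}).

Lemma \ref{lem:stable} applies, since a non-central ideal of $\g$ inside $\h$ would contradict (S1). As $G$ is quasi-split, the $F$-points of $\mathcal B$ are Zariski dense. Choose an $F$-rational $\mathfrak b$ in the open set of Lemma \ref{lem:stable} such that each $\mathfrak p_\alpha\supset\mathfrak b$ of type $\alpha$ satisfies (\ref{eq:free}). Let $\mathfrak u=\mathfrak b^\perp$ and $\mathfrak u_\alpha=\mathfrak p_\alpha^\perp$ be the nilpotent radicals.

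Since $\h\cap\mathfrak p_\alpha=\h\cap\mathfrak b$, we have $\h+\mathfrak p_\alpha\neq\h+\mathfrak b$. Taking orthogonal complements, we see that $\h^\perp\cap\mathfrak u$ is not contained in $\mathfrak u_\alpha$. This vector space is defined over $F$, so it has an $F$-point $e$ outside all the $\mathfrak u_\alpha$. Such an $e$ is regular nilpotent, and it is $H$-proper by Lemma \ref{lem:stable}. Theorem \ref{thm:qs} now follows from Proposition \ref{prop:an}.

\subsection{Proof of Theorem \ref{thm:abs}}

If $H$ has no large block, apply Lemma \ref{lem:comb}, Theorem \ref{thm:qs} and Fact \ref{fact:temp} (3).

Both conclusions of Theorem \ref{thm:abs} pass from a group to its closed subgroups containing $Z$; for (1), use induction in stages. In the remaining case we may therefore assume
\[
n=2c,\qquad H=GL_c\times H',\qquad H'\subsetneq GL_c,
\]
where $H'$ is connected reductive and contains the scalars. By Lemma \ref{lem:stable}, there is an $H'$-proper regular nilpotent $X\in\mathfrak{gl}_c(F)$. Put
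\[
e=\begin{pmatrix}0&X\\1&0\end{pmatrix}\in\h^\perp.
\]
Since $e^2=\diag(X,X)$, we have $e^{2c}=0$ and $e^{2c-1}\neq0$. So $e$ is regular nilpotent.

An element $(a,b)\in H$ acts on the off-diagonal blocks of a matrix $y$ by $y_{21}\mapsto by_{21}a^{-1}$ and $y_{12}\mapsto ay_{12}b^{-1}$. It therefore conjugates $y_{21}y_{12}$ by $b$. At $y=e$ this product is $X$, which gives (c). If $y$ and $(a,b)y$ are both close to $e$, then $b$ is bounded modulo scalars, by (a) for $X$. Comparing the lower left blocks shows that $(a,b)$ is bounded modulo $Z$. If $(a,b)$ fixes $e$, then $a=b$ and $b$ fixes $X$, so $(a,b)\in Z$. Thus $e$ is $H$-proper.

It remains to check (S3). For $Y=(Y_1,Y_2)\in\mathfrak a$, let $p(s)$ and $p'(s)$ be the numbers of eigenvalues of $Y_1$ and $Y_2$ which exceed $s$. Writing each difference of eigenvalues as the length of an interval, we get
\[
\rho_\g(Y)-2\rho_\h(Y)=\int_{\mathbb R}(p(s)-p'(s))^2\,ds+2\rho_{\mathfrak{gl}_c/\h'}(Y_2).
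\]
The second term vanishes only if $Y_2$ is scalar. The first vanishes only if $Y_1$ and $Y_2$ have the same eigenvalues. Hence (S3) holds, and Proposition \ref{prop:an} finishes the proof.

\subsection{Proof of Theorem \ref{thm:Pl} (1) and (2)}

In case (1), put $W_0=0$, $P=M=G$ and $C=Z$. In both cases let $H_1=H\cap M$. We first show that
\begin{equation}\label{eq:ind}
L^2(G/H)\simeq\Ind_P^GL^2(M/H_1).
\end{equation}
Only case (2) needs an argument. We use the Fourier transform which relates linear models to Shalika models, cf.\ \cite{FJ} and \cite[Sect.\ 9.5]{SV}.

Let $L=GL(W)\times GL(W')$ and $\Sigma=L^2(L/H)$. The group $SL(W)$ acts trivially on $\Sigma$. Apply Fact \ref{fact:Mackey} to $L\ltimes N$, where $N=\Hom(W',W)$. The dual of $N$ is $\Hom(W,W')$, in which the surjections form one $L$-orbit of full measure. Choose a surjection with kernel $W_0$, and use it to identify $W_1$ with $W'$. Then $\Ind_L^G\Sigma\simeq\Ind_R^G(\Sigma\otimes\phi)$, where
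\[
R=\left\{\begin{pmatrix}g&*&*\\0&b&y\\0&0&b\end{pmatrix}\right\}\quad\text{on }W_0\oplus W_1\oplus W',\qquad \phi=\psi(\tr b^{-1}y).
\]
The group $R$ lies in $P$. It contains the unipotent radical of $P$, on which $\Sigma\otimes\phi$ is trivial. So $\Ind_L^G\Sigma\simeq\Ind_P^G\Ind_{R\cap M}^M(\Sigma\otimes\phi)$. The same Fourier transform inside $M$ gives
\[
\Ind_{R\cap M}^M(\Sigma\otimes\phi)\simeq\Ind_{L\cap M}^M\Sigma.
\]
Finally, $L\cap M$ acts transitively on $L/H$, with stabilizer $H_1$. This proves (\ref{eq:ind}).

The subgroup $CH_1$ is closed. Since $SL(W_0)\subset H_1$, the quotient $CH_1/H_1\simeq C/(H\cap C)$ is an abelian group. Hence
\[
L^2(M/H_1)\simeq\int^\oplus\Ind_{CH_1}^M\chi\ d\chi,
\]
where $\chi$ runs over the unitary characters of this abelian group.

Write $CH_1=GL(W_0)\times H_2$. Then $H_2$ is a closed subgroup of the second factor of $M$, and contains its center. Moreover, $H_2$ lies in a group to which Theorem \ref{thm:abs} applies. In case (1) this group is the algebraic group $ZH$. In case (2) it is $GL(W_1)\times H'$, where $H'$ is generated by the scalars and the image of $H$ in $GL(W')$. Here $H'\neq GL(W')$, because $H$ is not almost spherical.

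It follows that $\Ind_{CH_1}^M\chi\simeq\infty\cdot\Ind_C^M\chi$ for every $\chi$. Integration over $\chi$ gives $L^2(M/H_1)\simeq\infty\cdot L^2(M/(H\cap C))$. With (\ref{eq:ind}), this proves (1) and (2).

\section{Proof of Proposition \ref{prop:an}}\label{sec:an}

Let $e\in\h^\perp$ be regular nilpotent and $H$-proper. Suppose that $B=B_\pi$ has finite rank. Then there are finitely many smooth vectors $u_j$ and constants $c_{jk}$ with
\begin{equation}\label{eq:rank}
B(v,v)=\sum_{j,k}c_{jk}B(v,u_j)\overline{B(v,u_k)}\quad\text{for all smooth }v.
\end{equation}
We construct vectors which oscillate with a large frequency in a direction close to $e$. For these vectors the right side of (\ref{eq:rank}) is negligible, while a suitable average of the left side is not.

\subsection{Consequences of properness}

Fix dual norms on $\g$ and $\g^*$. Let $d(h)$ be the distance from $h$ to the identity in $H/Z$, for a metric with $d(\exp Y)\asymp|Y|$ for small $Y\in\h_0$. For $\xi,\xi'\in\g^*$, put
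\[
\delta_h(\xi,\xi')=\min_{\zeta\in\g^*}\bigl(|\zeta-\xi|+|h\zeta-\xi'|\bigr).
\]

\begin{lemma}\label{lem:dist}
There are a bounded neighborhood $\mathcal U$ of $e$ and a constant $c_0>0$ such that, for $\xi\in\mathcal U$, $h\in H$ and $Y\in\h_0$,
\[
|\xi\circ\ad Y|\geq c_0|Y|,\qquad\delta_h(\xi,\xi)\geq c_0\min(1,d(h)),\qquad\delta_h(\xi,0)\geq c_0.
\]
\end{lemma}

\begin{proof}
The first inequality holds at $e$ by (b), and therefore near $e$. By (a), $\delta_h(\xi,\xi)$ is bounded below for $h$ outside a compact subset of $H/Z$. On this compact set, $\delta_h(\xi,\xi)\asymp|h\xi-\xi|$. The latter is at least a constant times $d(h)$, by the first inequality and (b). For the third inequality, use the invariant polynomial in (c), which takes the same value at $\zeta$ and at $h\zeta$.
\end{proof}

\subsection{Non-archimedean fields}

Let $\varpi$ be a uniformizer, with $|\varpi|=q^{-1}$, and let $\psi$ have conductor the ring of integers. We take the unit ball of $\g$ to be a lattice $\Lambda$ with $[\Lambda,\Lambda]\subset\Lambda$. Put $K_j=\exp(\varpi^j\Lambda)$ for large $j$. Let $m$ be large and $t=\varpi^{-3m}$. Say that a vector $v$ has \emph{frequency} $\xi$ if
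\[
\pi(\exp X)v=\psi(t\xi(X))v\quad\text{for all }X\in\varpi^{2m}\Lambda.
\]

By the Campbell--Hausdorff formula, $\exp X\mapsto\psi(te(X))$ is a character of $K_{2m}$. The local character expansion expresses its multiplicity in $\pi$ through the measures of the nilpotent orbits on the set $t\{\zeta:|\zeta-e|\leq q^{-m}\}$. This set meets only the regular orbit, and does so in a set of positive measure. By Fact \ref{fact:temp} (2), there is a unit vector $v$ of frequency $e$. Fix $r$ with $K_re\subset\mathcal U$. For $g\in K_r$, the vector $v_g=\pi(g)v$ has frequency $ge$.

Suppose $v_1,v_2$ have frequencies $\xi,\xi'$, and $\langle\pi(h)v_1,v_2\rangle\neq0$. Then the characters defined by $t\,h\xi$ and $t\xi'$ agree on $\varpi^{2m}(\Lambda\cap\Ad(h)\Lambda)$. By duality of lattices, $\delta_h(\xi,\xi')\leq2q^{-m}$.

The vectors $u_j$ have frequency $0$ for large $m$. So Lemma \ref{lem:dist} gives $B(v_g,u_j)=0$, and (\ref{eq:rank}) gives $B(v_g,v_g)=0$. Lemma \ref{lem:dist} also shows that
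\[
B(v_g,v_g)=\int_{Y\in\h_0,\ |Y|\leq Cq^{-m}}\langle\pi(\exp Y)v_g,v_g\rangle\,dY,
\]
because $\kappa=1$ near the identity. We now integrate over $g\in K_r$.

Fix $Y$ with $q^{-2m}<|Y|\leq Cq^{-m}$. Let $X$ range over the lattice $|X|\leq C_1q^{-3m}/|Y|$, where $C_1$ is a large constant. Then
\[
\exp(-Y)\exp(-X)\exp(Y)\exp(X)=\exp\bigl([Y,X]+O(q^{-4m})\bigr).
\]
Replacing $g$ by $\exp(X)g$ therefore multiplies the integrand by $\psi(t\,(ge)([Y,X]))$. This is a non-trivial character of $X$, by the first inequality of Lemma \ref{lem:dist}. Averaging over $X$ shows that the integral over $g$ vanishes for this $Y$.

For $|Y|\leq q^{-2m}$ the integrand is $\psi(t\,(ge)(Y))$. Its integral over these $Y$ is non-negative. It is positive for $g$ near $1$, since $e\in\h^\perp$. Hence $\int_{K_r}B(v_g,v_g)\,dg>0$, a contradiction.

\subsection{Archimedean fields}

We regard $G$ as a real Lie group. Let $t\to\infty$ along a sequence, and let $\xi=\xi_t$ stay in a bounded subset of $\g^*$. Put $D_X=\pi(X)-it\xi(X)$ for $X\in\g$. Say that smooth vectors $v=v_t$ are \emph{localized at $\xi$} if
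\[
\|D_{X_1}\cdots D_{X_m}v\|\leq C_m\,t^{2m/3}|X_1|\cdots|X_m|\quad\text{for all }m\geq0,
\]
with $C_m$ independent of $t$. A fixed smooth vector is localized at $0$. If $v$ is localized at $\xi$, then $\pi(g)v$ is localized at $g\xi$, uniformly for $g$ in a compact set.

\begin{lemma}\label{lem:packet}
For every neighborhood $\mathcal U_0$ of $e$, there are a sequence $t\to\infty$ and unit vectors localized at points $\xi_t\in\mathcal U_0$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\g)$ with small support and $\chi(0)=1$. By Fact \ref{fact:temp} (2), the operators $\int\chi(Y)e^{-it\zeta(Y)}\pi(\exp Y)\,dY$ do not decay rapidly in $t$ uniformly for $\zeta$ in a neighborhood of $e$. So their norms exceed a fixed power of $1/t$ along a sequence of pairs $(t,\zeta)$, with $\zeta$ as close to $e$ as we wish.

Split $\chi$ into polynomially many bumps of width $t^{-1/2}$. For one of them, centered at $Y_0$ say, the norm still exceeds a fixed power of $1/t$. Substitute $\exp Y=\exp Y_0\exp Y'$. Up to a constant, the phase becomes $t\xi(Y')+tO(|Y'|^2)$. Here $\xi\in\mathcal U_0$ if the support of $\chi$ is small enough, and the second term can be absorbed into the amplitude. We obtain operators
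\[
R=\int b(t^{1/2}Y')e^{-it\xi(Y')}\pi(\exp Y')\,dY',\qquad\|R\|>t^{-A},
\]
where $A$ is a fixed integer and $b=b_t$ stays in a bounded subset of $C_c^\infty(\g)$.

Invariant vector fields differ from constant ones by $O(|Y'|)$. Integration by parts therefore shows that $t^{-1/2}D_XR$ has the same form as $R$. Choose a unit vector $u$ such that $v_0=Ru$ has norm at least $t^{-A}$. For a word $I$ in a fixed basis of $\g$, let $D_I$ be the corresponding product. Then $\|D_Iv_0\|\leq C_{|I|}t^{|I|/2}$.

Choose $I$ maximizing $t^{-2|I|/3}\|D_Iv_0\|$ among the words of length at most $6A$. For longer words this quantity is $O(t^{-A})$, hence $O(\|v_0\|)$. So $D_Iv_0/\|D_Iv_0\|$ is localized at $\xi$.
\end{proof}

\begin{lemma}\label{lem:tail}
There is a constant $a$ such that, if $v$ and $v'$ are localized at $\xi$ and $\xi'$, then for every $m$
\[
|\langle\pi(h)v,v'\rangle|\leq C'_m\,\Xi(h)\,t^a\bigl(t^{1/3}\delta_h(\xi,\xi')\bigr)^{-m}\qquad(h\in H).
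\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is $X\in\g$ such that $X$ and $X'=\Ad(h)X$ have norm at most $1$ and $\xi(X)-\xi'(X')=\delta_h(\xi,\xi')$. Put $D'=\pi(X')-it\xi'(X')$. Then
\[
D'\pi(h)-\pi(h)D_X=it\,\delta_h(\xi,\xi')\,\pi(h).
\]
Applying this identity $m$ times gives
\[
(t\,\delta_h(\xi,\xi'))^m|\langle\pi(h)v,v'\rangle|\leq\sum_j\binom mj\bigl|\langle\pi(h)D_X^jv,D'^{\,m-j}v'\rangle\bigr|.
\]
Now use Fact \ref{fact:temp} (1). Each operator $\mathcal D$ costs a fixed power of $t$.
\end{proof}

By the first inequality of Lemma \ref{lem:dist}, the map $g\mapsto(ge)|_{\h_0}$ is a submersion at $g=1$, where it takes the value $0$. So there are a neighborhood $\mathcal U_0$ of $e$, a ball $\mathcal V$ about $0$ in $\h_0^*$, and a smooth map $(\xi,p)\mapsto g_{\xi,p}$ on $\mathcal U_0\times\mathcal V$, with bounded derivatives, such that
\[
g_{\xi,p}\,\xi\in\mathcal U,\qquad(g_{\xi,p}\,\xi)|_{\h_0}=p.
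\]
Take $v$ and $\xi$ from Lemma \ref{lem:packet}, and put $g_p=g_{\xi,p}$ and $v_p=\pi(g_p)v$. Fix $\varphi\in C_c^\infty(\mathcal V)$ with $\varphi(0)=1$, and consider
\[
J=\int\varphi(p)B(v_p,v_p)\,dp.
\]
Lemmas \ref{lem:dist} and \ref{lem:tail} give $B(v_p,u_j)=O(t^{-\infty})$, uniformly in $p$. So $J=O(t^{-\infty})$, by (\ref{eq:rank}).

We compute $J$ in a second way. Put $\Psi(X)=e^{-it\xi(X)}\langle\pi(\exp X)v,v\rangle$. By the same two lemmas, only a shrinking neighborhood of the identity contributes to $B(v_p,v_p)$:
\[
J=\int_{Y\in\h_0,\ |Y|\leq t^{-1/4}}k(Y)\int\varphi(p)e^{itp(Y)}\Psi(\Ad(g_p)^{-1}Y)\,dp\,dY+O(t^{-\infty}).
\]
Here $k(Y)$ is $\kappa(\exp Y)$ times the Jacobian of $\exp$. It is continuous, and $k(0)=1$.

The derivative of $e^{-it\xi(X)}\pi(\exp X)$ in a direction $X_1$ is
\[
e^{-it\xi(X)}\pi(\exp X)\bigl(D_{\tilde X_1}+it\xi(\tilde X_1-X_1)\bigr),
\]
where $\tilde X_1=X_1+O(|X|)$ depends smoothly on $X$. For $|X|=O(t^{-1/4})$, the scalar term is $O(t^{3/4})$ and its derivatives are $O(t)$. Hence $\partial^\beta\Psi(X)=O(t^{3|\beta|/4})$ in this range.

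Put $Y=y/t$. Integrating by parts $m$ times in $p$ bounds the inner integral by a constant times
\[
\Bigl(\frac{1+t^{-1/4}|y|}{|y|}\Bigr)^m\leq2^m|y|^{-m/3}\qquad(1\leq|y|\leq t^{3/4}).
\]
For fixed $y$, we have $\Psi(\Ad(g_p)^{-1}y/t)\to\Psi(0)=1$ uniformly in $p$. By dominated convergence,
\[
t^{\dim\h_0}J\longrightarrow\int_{\h_0}\int\varphi(p)e^{ip(y)}\,dp\,dy=(2\pi)^{\dim\h_0}\neq0.
\]
This contradicts $J=O(t^{-\infty})$, and Proposition \ref{prop:an} is proved.

\section{Proof of Lemma \ref{lem:comb}}\label{sec:comb}

In this section we work over $\bar F$. Let $T$ be a maximal torus of $H$, with Lie algebra $\mathfrak t$.

\subsection{Reduction to quadratic inequalities}

We treat three kinds of elements $x$ together. To each we attach a function $f\geq0$ on the weights of $T$, with $f(0)=0$.
\begin{itemize}
\item \emph{Semisimple} $x\in\mathfrak t$. Here $f(\gamma)=1$ if $\gamma(x)\neq0$, and $f(\gamma)=0$ otherwise.
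\item \emph{Nilpotent} $x\in\h$. After conjugation, $x$ lies in an $\mathfrak{sl}_2$-triple with semisimple element $z\in\mathfrak t$. Here $f(\gamma)=1$ if $\gamma(z)\notin\{0,1\}$, and $f(\gamma)=0$ otherwise.
\item \emph{Real} $x$, in the real span of the cocharacters of $T$. Here $f(\gamma)=|\gamma(x)|$.
\end{itemize}
For an $H$-module $E$, let $r(E)$ be the sum of $f$ over the weights of $E$. This is the rank of $x$ on $E$ in the first two cases, and $2\rho_E(x)$ in the third. Put $\Delta_H=r(\g)-2r(\h)$. For semisimple $x$ it is an even integer. So it suffices to prove, for non-central $x$, that
\begin{equation}\label{eq:goal}
\Delta_H>0,\qquad\text{and}\quad\Delta_H\neq2\ \text{ if $x$ is semisimple}.
\end{equation}

If $H\subset\tilde H$ with $\tilde H$ reductive, then $\Delta_H=\Delta_{\tilde H}+2r(\tilde\h/\h)\geq\Delta_{\tilde H}$. The kernel of $\h$ on $\tilde\h/\h$ is an ideal of $\tilde\h$. This gives the following rule.
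\begin{itemize}
\item[$(*)$] If $\Delta_{\tilde H}\geq0$, and $x$ has a non-zero component in a simple ideal of $\tilde\h$ which is not contained in $\h$, then (\ref{eq:goal}) holds.
\end{itemize}

Let $V=\bigoplus V_k$ be an $H$-stable decomposition, with $n_k=\dim V_k$. A \emph{cut} is a family of integers $p_k,q_k\geq0$ with $p_k+q_k=n_k$. It is \emph{trivial} if all $p_k$ vanish or all $q_k$ vanish. We attach cuts to $x$ as follows.
\begin{itemize}
\item For semisimple $x$, each eigenvalue gives a cut, with $p_k$ its multiplicity in $V_k$.
\item For nilpotent $x$, each $j\geq1$ gives a cut, with $p_k$ the number of Jordan blocks of size at least $j$ in $V_k$.
\item For real $x$, each $s\in\mathbb R$ gives a cut, with $p_k$ the number of eigenvalues greater than $s$ in $V_k$.
\end{itemize}
Write $\sum_{\rm cuts}$ for the sum over these cuts in the first two cases, and for $2\int ds$ in the third. In all three cases,
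\begin{equation}\label{eq:cuts}
r\bigl(\Hom(V_k,V_l)\oplus\Hom(V_l,V_k)\bigr)=\sum_{\rm cuts}(p_kq_l+q_kp_l),\qquad r(\End V_k)=\sum_{\rm cuts}p_kq_k.
\end{equation}
A non-central $x$ has non-trivial cuts, and a non-central semisimple $x$ has at least two.

\subsection{Irreducible subgroups}

\begin{fact}[{\cite[Thms.\ 1.2 and 1.4]{Ka}}]\label{fact:Katz}
Let $\mathfrak s\subset\End V$ be a semisimple Lie algebra acting irreducibly. If $\mathfrak s$ contains a nilpotent element of rank one, then $\mathfrak s$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. If $\mathfrak s$ contains $\diag(1,0,\ldots,0,-1)$, then $\mathfrak s$ is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$.
\end{fact}

\begin{lemma}\label{lem:irr}
Let $H\supset Z$ act irreducibly on $V$, with $H_\der\neq SL(V),Sp(V)$. Then $\Delta_H>0$ for all non-central $x$. If $\Delta_H=2$ for some semisimple $x$, then $H_\der=SO(V)$.
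\end{lemma}

\begin{proof}
If a root of $H$ had multiplicity one in $\End V$, its root vector would have rank one. So every root has multiplicity at least two, by Fact \ref{fact:Katz}. Remove two copies of each root from the non-zero weights of $\End V$. There remains a multiset $S$, invariant under the Weyl group, and $\Delta_H=\sum_{\gamma\in S}f(\gamma)$.

Let $\lambda$ and $-\lambda^*$ be the highest and lowest weights of $V$. The weight $\mu=\lambda+\lambda^*$ of $\End V$ has multiplicity one, so it is not a root and belongs to $S$. We may assume that $x$, or $z$ in the nilpotent case, is dominant. For semisimple $x$, this means that we first replace $x$ by a rational element of $[\h,\h]$ on which the same weights of $\End V$ vanish. Then $\mu(x)>0$, respectively $\mu(z)\geq2$. Hence $\Delta_H>0$.

Suppose $x$ is semisimple and $\Delta_H=2$. Then $\pm\mu$ are the only elements of $S$ which do not vanish on $x$. If $H_\der$ has rank one, then $\Delta_H=n(n-1)-4$, so $n=3$ and $H_\der=SO_3$.

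Otherwise $\mu$ is not proportional to a simple root, since it is dominant and non-zero on every simple factor. Let $\alpha$ be a simple root with $\langle\mu,\alpha^\vee\rangle>0$. Then $s_\alpha\mu\neq\pm\mu$, so $s_\alpha\mu$ vanishes on $x$, that is,
\[
\mu(x)=\langle\mu,\alpha^\vee\rangle\,\alpha(x).
\]
Now $2\alpha$ is neither a root nor $\pm\mu$, and does not vanish on $x$. It is therefore not a weight of $\End V$. Hence $\langle\lambda,\alpha^\vee\rangle$ and $\langle\lambda^*,\alpha^\vee\rangle$ are at most $1$, and $\alpha(x)\geq\mu(x)/2$.

It follows that every weight $\nu\neq\lambda$ of $V$ satisfies $\nu(x)\leq\lambda(x)-\mu(x)/2$. Similarly, every weight $\nu\neq-\lambda^*$ satisfies the reverse inequality. As $x$ has trace zero, it is a multiple of $\diag(1,0,\ldots,0,-1)$. We conclude by Fact \ref{fact:Katz}.
\end{proof}

This proves Lemma \ref{lem:comb} when $V$ is irreducible.

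\subsection{Reducible subgroups}

Let $V=\bigoplus V_k$ be a decomposition into at least two irreducible summands, with $n_1\geq n_2\geq\cdots$.

\medskip\noindent{\bf Case I.} $2n_1<n$.

Take $\tilde H=\prod GL(V_k)$. For a cut, put $p=\sum p_k$ and $q=\sum q_k$. By (\ref{eq:cuts}), $\Delta_{\tilde H}=\sum_{\rm cuts}\Phi$, where $\Phi=pq-2\sum p_kq_k$. The function $ab/(a+b)$ is concave and homogeneous, so
\[
\sum_kp_kq_k\leq n_1\sum_k\frac{p_kq_k}{n_k}\leq n_1\frac{pq}n,\qquad\text{whence}\quad\Phi\geq\frac{pq}n.
\]
We claim that $\Phi\geq2$ for every non-trivial cut. If $p=1$ or $q=1$, then $\Phi=n+1-2n_k\geq2$ for some $k$. If $p,q\geq2$, then $pq>n$ unless $p=q=2$, in which case $n_1=1$ and $\Phi=4$. This proves the claim, and (\ref{eq:goal}) follows.

\medskip\noindent{\bf Case II.} $2n_1\geq n$.

Let $V'$ be the sum of the other summands, and $n'=\dim V'$. Then $1\leq n'\leq n_1$ and $n_1\geq2$. Let $H_1$ be the image of $H$ in $GL(V_1)$, and take $\tilde H=H_1\times GL(V')$. Write cuts of $V_1\oplus V'$ as $(p,q;p',q')$. Then
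\[
\Delta_{\tilde H}=\Delta_1+\sum_{\rm cuts}\Phi',\qquad\Phi'=pq'+qp'-p'q',
\]
where $\Delta_1=r(\End V_1)-2r(\h_1)$. Since $H$ has no large block,
\begin{equation}\label{eq:noblock}
n'=n_1\quad\Longrightarrow\quad SL(V')\not\subset H.
\end{equation}

\smallskip\noindent{\bf Case II-a.} $H_1=GL(V_1)$.

The simple factor of $H$ which maps onto $SL(V_1)$ acts non-trivially on $V'$, since there is no large block. So $n'=n_1$, and $H_\der$ is a diagonally embedded copy of $SL(V_1)$. We have $\Delta_{\tilde H}=\sum_{\rm cuts}(p-p')^2\geq0$. If $x$ is not scalar on $V_1$, use $(*)$. Otherwise $x$ acts by two different scalars on $V_1$ and $V'$. Its non-trivial cuts then have $(p-p')^2=n_1^2\geq4$, which gives (\ref{eq:goal}).

\smallskip\noindent{\bf Case II-b.} $H_1\neq GL(V_1),GSp(V_1)$.

By Lemma \ref{lem:irr}, $\Delta_1\geq0$, with equality only if $x$ is scalar on $V_1$. Consider a non-trivial cut. By symmetry we may assume $p'\leq q'$. If $p'=0$, then $\Phi'=pn'\geq1$. If $p'\geq1$, then $\Phi'\geq p'(n_1-q')\geq1$. Hence $\Delta_{\tilde H}>0$.

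Suppose $x$ is semisimple and $\Delta_{\tilde H}=2$. Then $x$ is scalar on $V_1$ and has two eigenvalues, and both cuts have $\Phi'=1$. One of them has $p=0$, so $p'(n_1-n'+p')=1$. Thus $p'=1$ and $n'=n_1$. In particular $x$ is not scalar on $V'$, and we conclude by (\ref{eq:noblock}) and $(*)$.

\smallskip\noindent{\bf Case II-c.} $H_1=GSp(V_1)$, with $n_1\geq4$.

Here $n'\geq2$, since $H$ is not almost spherical. Let $\nu$ run over the weights of $Sp(V_1)$ on $V_1$. Then
\[
-\Delta_1=r(S^2V_1)-r(\Lambda^2V_1)=\sum_\nu f(2\nu)\leq\sum_{\rm cuts}\min(p,q),
\]
where $x$ is replaced by its component in $\mathfrak{sp}(V_1)$ in the two middle terms. Let us justify the inequality. For semisimple and real $x$, it follows from the symmetry of the eigenvalues on $V_1$ about their mean. For nilpotent $x$, let $a_j$ be the number of Jordan blocks of size at least $j$ in $V_1$. The sum $\sum f(2\nu)$ equals $n_1$ minus the number of odd blocks, so it is at most $(n_1-a_1)+a_2$. The cuts with $j\geq2$ contribute $n_1-a_1$ to the right side, and the cut with $j=1$ contributes at least $a_2$.

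Hence $\Delta_{\tilde H}\geq\sum_{\rm cuts}\Gamma$, where $\Gamma=\Phi'-\min(p,q)$. By symmetry we may assume $p\leq n_1/2$. Then
\[
\Gamma=p(q'-1)+p'(n_1-p-q')
\]
is an affine function of $p$. Its values at $p=0$ and $p=n_1/2$ are
\[
\Gamma_0=p'(n_1-n'+p'),\qquad\Gamma_1=\tfrac12n_1(n'-1)-p'q'.
\]
One has $\Gamma_1\geq1$, with equality only for $(n_1,n',p')=(4,2,1)$. If $p'\geq1$, then $\Gamma_0\geq1$, with equality only for $p'=1$ and $n'=n_1$. If $p'=0$, then $\Gamma=p(n'-1)$. So $\Gamma\geq1$ for every non-trivial cut, and $\Delta_{\tilde H}>0$.

Suppose $x$ is semisimple and $\Delta_{\tilde H}=2$. Then $x$ has exactly two eigenvalues, and both cuts have $\Gamma=1$. Since $x$ acts on $V_1$ through $\mathfrak{gsp}(V_1)$, one of these cuts has $p=0$ or $p=n_1/2$. Therefore $p'=1$, and either $n'=n_1$ or $(n_1,n')=(4,2)$. In both cases $x$ is not scalar on $V'$. Moreover $SL(V')\not\subset H$: in the first case by (\ref{eq:noblock}), and in the second because $H$ is not exceptional. Now $(*)$ gives (\ref{eq:goal}), and Lemma \ref{lem:comb} is proved.

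\begin{remark}\label{rem:ex}
Conditions (S1)--(S3) also hold in the following cases.
\begin{itemize}
\item[(1)] $G$ is an absolutely simple adjoint group of absolute rank at least two, and $H$ is a torus. Here $\Delta_H=r(\g)$.
\item[(2)] $G=G_0\times G_0\times G_0$ with $G_0$ as in (1), and $H$ is the diagonal. Here $\Delta_H=r(\g_0)$.
\item[(3)] $G=SO(V)$ with $n=\dim V$ odd, and $H\subset\prod SO(V_k)$ for an orthogonal decomposition with all $2\dim V_k<n$. For $H=\prod SO(V_k)$ one has $2\Delta_H=\sum_{\rm cuts}\Phi+\sum_\nu f(2\nu)$, where $\nu$ runs over the weights of $V$. So Case I applies.
\end{itemize}
\end{remark}

\section{Appendix --- the exceptional case}\label{sec:app}

We prove Theorem \ref{thm:Pl} (3). The decomposition $V=W\oplus W'$, with $\dim W=4$ and $\dim W'=2$, is defined over $F$. So is the symplectic form on $W$, after scaling. Thus
\[
Sp(W)\times SL(W')\subset H\subset L:=GSp(W)\times GL(W').
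\]
The representation $\Sigma=L^2(L/H)$ factors through the map $L\to F^\times\times F^\times$ given by the similitude factor and the determinant. We apply Fact \ref{fact:Mackey} twice to $L^2(G/H)=\Ind_L^G\Sigma$.

First take $N=\Hom(W',W)$. In its dual $\Hom(W,W')$, the surjections with non-degenerate kernel form one $L$-orbit of full measure. Fix such a surjection, with kernel $W_0$. It identifies $W_1=W_0^\perp$ with $W'$. In block form with respect to $W_0\oplus W_1\oplus W'$, its stabilizer is
\[
S=\{\diag(a,b,b):\det a=\det b\}.
\]
Hence $\Ind_L^G\Sigma\simeq\Ind_{SN}^G(\Sigma\otimes\phi)$, where $\phi(u)=\psi(\tr u_{23})$.

The same formula defines an $S$-invariant character $\phi$ of $U$, and $u\mapsto u_{12}$ identifies $U/N$ with $M_2(F)$. So $\Ind_{SN}^{SU}(\Sigma\otimes\phi)$ is the twist by $\phi$ of $\Ind_S^{S\ltimes M_2(F)}\Sigma$. The characters of $M_2(F)$ are $u_{12}\mapsto\psi(\tr Au_{12})$, and $S$ acts on them by $A\mapsto bAa^{-1}$. The orbits of invertible matrices are the level sets of $\det A$. The stabilizer of an invertible $A$ is $\{\diag(A^{-1}bA,b,b)\}$.

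Conjugation by $\diag(A,1,1)\in G$ carries this stabilizer to $D$, and the corresponding character of $U$ to $\psi_U$. It does not change the action on $\Sigma$, which depends only on $\det b$. After induction to $G$, all the orbits therefore contribute the same representation. They are indexed by $F^\times$, so
\[
L^2(G/H)\simeq\infty\cdot\Ind_{DU}^G(\Sigma|_D\otimes\psi_U).
\]
Finally, $D$ acts on the abelian group $L/H$ by translations, through a homomorphism with closed image and kernel $H\cap D$. So $\Sigma|_D$ is a multiple of $L^2(D/(H\cap D))$. Induction in stages completes the proof of Theorem \ref{thm:Pl}.

\end{document}
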